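\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Optimal limit aperiodic and repetitive colorings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an infinite connected simple graph with maximum degree $\Delta\ge3$. \'Alvarez L\'opez and Barral Lij\'o proved that $X$ has a limit aperiodic coloring by $\Delta$ colors, and they left open whether $\Delta-1$ colors are enough. We prove that $\Delta-1$ colors are enough if and only if none of three explicit graphs (five if $\Delta=3$) is a limit of $X$. Thus the bound $\Delta$ is attained in every degree. In contrast, every repetitive $X$ has a repetitive limit aperiodic coloring by $\Delta-1$ colors, and this is optimal. The method also gives the optimal bound $\Delta$ for limit aperiodic edge colorings, and a coarsely distinguishing coloring by two colors for every graph of bounded degree.
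\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Estimates of the limit distinguishing number}

All graphs are simple, and $\deg X$ stands for the supremum of the vertex degrees of a graph $X$. A vertex coloring of $X$ is \emph{aperiodic}, or \emph{distinguishing}, when the identity is the only automorphism that preserves it. The least number of colors of such a coloring is the \emph{distinguishing number} $D(X)$ of Albertson and Collins \cite{AC}. Finite connected graphs satisfy $D(X)\le\deg X+1$ \cite{CT,KWZ}. In the infinite case, the optimal bound is the following.

\begin{thm}[Lehner-Pil\'sniak-Stawiski \cite{LPS}]\label{t: LPS}
Every infinite connected graph with $3\le\deg X<\infty$ satisfies $D(X)\le\deg X-1$.
\end{thm}

Let $(X,\phi)$ be a connected colored graph. A connected colored graph $(Y,\psi)$ is a \emph{limit} of $(X,\phi)$ if each pointed colored disk of $(Y,\psi)$ is isomorphic to a pointed colored disk of $(X,\phi)$ with the same radius. The coloring $\phi$ is \emph{limit aperiodic} if all limits of $(X,\phi)$, including itself, are aperiodic. It is \emph{repetitive} if, for each pointed colored disk of $(X,\phi)$, the centers of its copies form a relatively dense subset of $X$. Limits and repetitivity of uncolored graphs are defined by using a constant coloring.

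The \emph{limit distinguishing number} $D_L(X)$ is the least number of colors of a limit aperiodic coloring. For repetitive $X$, the number $D_{RL}(X)$ is defined likewise with colorings that are also repetitive. Both numbers were introduced in \cite{AB}, whose main theorem is the following.

\begin{thm}[\'Alvarez L\'opez-Barral Lij\'o \cite{AB}]\label{t: AB}
Every infinite connected graph of bounded degree satisfies $D_L(X)\le\deg X$, and also $D_{RL}(X)\le\deg X$ when it is repetitive.
\end{thm}

These bounds are sharp in degree two. In degree $\Delta\ge3$, it was left open in \cite{AB} whether they can be lowered to $\Delta-1$, as Theorem~\ref{t: LPS} suggests. We show that the answer is negative for $D_L$ and affirmative for $D_{RL}$, and we determine all graphs that need $\Delta$ colors.

\subsection{Canopy graphs}\label{ss: canopy}

Fix an integer $k\ge2$. The following rooted graphs will be called \emph{buds}:
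\begin{itemize}
\item a single vertex;
\item the complete graph $K_{k+1}$, rooted at any vertex;
\item the complete bipartite graph $K_{k,k+1}$, rooted at a vertex of degree $k$; and,
\item only if $k=2$, the two graphs obtained by subdividing one edge of $K_4$ or of $K_{3,3}$, rooted at the new vertex.
\end{itemize}
For a bud $B$, let $T_0(B)=B$, and let $T_{j+1}(B)$ consist of a new root joined to the roots of $k$ disjoint copies of $T_j(B)$. Identifying $T_j(B)$ with one of these copies, we get the \emph{canopy graph}
\[
T_\infty(B)=\bigcup_{j\ge0}T_j(B)\;,
\]
whose degree is $k+1$. There are five canopy graphs of degree $3$, and three of each larger degree. The \emph{canopy tree} is the one whose bud is a single vertex.

A \emph{$k$-crown of height $j$} in a graph $X$ is an induced copy of some $T_j(B)$ that is joined to the rest of $X$ by exactly one edge, incident with its root. Since there are finitely many buds, $X$ has $k$-crowns of unbounded height if and only if some canopy graph of degree $k+1$ is a limit of $X$.

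For $k=2$, the same five rooted families are the branches of the five infinite families of finite graphs with $\deg X=D(X)=3$, found by H\"uning et al.\ \cite{HIKST}.

\subsection{Main theorem}

\begin{thm}\label{t: main}
Let $X$ be an infinite connected graph with $3\le\Delta:=\deg X<\infty$.
\begin{enumerate}[{\rm(i)}]
\item\label{i: main general} If some canopy graph of degree $\Delta$ is a limit of $X$, then $D_L(X)=\Delta$. Otherwise $D_L(X)\le\Delta-1$.
\item\label{i: main repetitive} If $X$ is repetitive, then $D_{RL}(X)=D_L(X)\le\Delta-1$.
\end{enumerate}
\end{thm}

For instance, $D_L(X)\le\Delta-1$ if $X$ has no bridges, or if $X$ is regular and $\Delta\ge4$, because these graphs have no $(\Delta-1)$-crowns.

The bound $\Delta-1$ is sharp for every $\Delta\ge3$. To see this, join each vertex of the line $\Z$ to the center of its own star $K_{1,\Delta-1}$. The resulting graph is repetitive, has degree $\Delta$, and the leaves of each star need $\Delta-1$ different colors.

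Our proof does not use Theorems~\ref{t: LPS} or~\ref{t: AB}. The only external result needed is the bound on nonrepetitive colorings stated in Theorem~\ref{t: AGHR}.

\subsection{An idea of the proof}

Let $k=\Delta-1$. An aperiodic coloring of a $k$-crown by $k$ colors is determined, up to isomorphism, by the color of the root. These forced colorings have a periodic limit, which gives the lower bound.

For the upper bound, we place a sparse family of long paths of color $0$, called markers, whose lengths encode twelve labels. The labels group the markers into clusters of a fixed size $M$. The graph of clusters has degree $O(M^2)$, whatever the growth of $X$, while the multiplicities of the labels give about $M^9$ types of clusters. A nonrepetitive choice of types forces every automorphism of every limit to fix a relatively dense set of markers. Clusters serving as the vertices of a coarser colored graph come from \cite{AB}, and counting colors to tell them apart was used in \cite{ABN}. The passage from nonrepetitive colorings to aperiodicity follows Aubrun, Barbieri and Thomass\'e \cite{ABT} and Elek \cite{Elek}.

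The main task is to color the rest of $X$ so that fixed vertices force their neighbors to be fixed, while all other components of color $0$ remain much smaller than the markers. As in \cite{LPS}, where a monochromatic ray is the marker, the color $0$ is used only when $k$ siblings are interchangeable. In tree-like regions this would still create long paths of color $0$. There we give the same color to two siblings and separate them by the colors of their children, a device used for cubic graphs in \cite{HIKST}. This passes an obligation to the next generation. We show that it can be discharged where the tree-like region ends, unless that region is a crown.

\subsection{Applications}

\subsubsection{Limit aperiodic and repetitive edge colorings}

Let $DI_L$ and $DI_{RL}$ be the analogues of $D_L$ and $D_{RL}$ for edge colorings. The bound $2(\deg X-1)$ was proved for them in \cite{AB}, where the bound $\deg X$ was expected. We confirm this and show that it is optimal for $DI_L$.

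\begin{thm}\label{t: edges}
Every infinite connected graph of bounded degree satisfies $DI_L(X)\le\deg X$, with equality for the canopy trees. If $X$ is repetitive, then $DI_{RL}(X)=DI_L(X)$.
\end{thm}

\subsubsection{Coarse distinguishability}

\'Alvarez L\'opez, Barral Lij\'o and Nozawa \cite{ABN} showed that a graph of symmetric growth has a coloring by two colors whose automorphisms are uniformly close to the identity. Symmetric growth implies bounded degree, and they gave a counterexample of unbounded degree. It turns out that bounded degree is enough, and that the conclusion can be obtained for all limits.

\begin{thm}\label{t: coarse}
For every infinite connected graph $X$ of bounded degree, there are a coloring $\phi$ by two colors and a number $R$ such that every automorphism of every limit of $(X,\phi)$ fixes an $R$-relatively dense set pointwise. In particular, it moves each vertex a distance at most $2R$.
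\end{thm}

\section{Preliminaries on graphs and colorings}

\subsection{Graphs and limits}\label{ss: limits}

Sets of vertices are regarded as induced subgraphs. The path distance is denoted by $d$, and $D(x,r)=\{\,y\mid d(x,y)\le r\,\}$ is a \emph{disk}. A set is \emph{$R$-separated} if its distinct points are at distance at least $R$, and \emph{$R$-relatively dense} if it meets all disks of radius $R$. Paths have distinct vertices. A walk $(w_0,w_1,\dots)$ is \emph{non-backtracking} if $w_{i+1}\ne w_{i-1}$ for all $i$. We write $[k]=\{0,\dots,k-1\}$.

Let $X$ be connected of bounded degree, and let $(Y,\psi)$ be a limit of $(X,\phi)$. Suppose that $X$ carries additional \emph{decorations}, meaning finitely many maps from its vertices or edges to finite sets. Each disk has finitely many possible decorations. Hence, by a diagonal argument, $Y$ can be decorated so that it is a limit of the decorated graph $X$. Any property of the decorations that is verified disk by disk is then inherited by $Y$.

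A vertex coloring $c$ is \emph{nonrepetitive} if there is no path $(v_1,\dots,v_{2m})$, $m\ge1$, with $c(v_i)=c(v_{m+i})$ for $1\le i\le m$. This standard term is not the negation of ``repetitive''. Such a coloring gives different colors to adjacent vertices.

\begin{thm}[Alon-Grytczuk-Ha{\l}uszczak-Riordan \cite{AGHR}; see also \cite{Wood}]\label{t: AGHR}
There is an absolute constant $c_0$ such that, for $q\ge1$, every graph of degree at most $q$ has a nonrepetitive vertex coloring by at most $c_0q^2$ colors.
\end{thm}

The infinite case follows from the finite one by compactness.

\subsection{Repetitivity}

The next lemma is a form of the standard fact that a minimal system projects onto any minimal system to which it maps; compare \cite[Proposition~2.1]{Elek}.

\begin{lem}\label{l: repetitive}
If $X$ is connected, repetitive and of bounded degree, then $D_{RL}(X)=D_L(X)$ and $DI_{RL}(X)=DI_L(X)$.
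\end{lem}

\begin{proof}
Let $\phi$ be a limit aperiodic vertex or edge coloring by finitely many colors. The isomorphism classes of pointed limits of $(X,\phi)$ form a compact space, where two classes are close if they agree on a large disk around the base point. By Zorn's lemma, this space has a minimal nonempty closed subset $\mathcal M$ invariant under changes of base point. Take $(Y,\psi)$ in $\mathcal M$, and fix $p\in X$.

Since $X$ is repetitive and $Y$ is a limit of $X$, every disk $D(p,r)$ has a copy in $Y$. Pull back $\psi$ to these disks and take a convergent subsequence. We obtain a coloring $\phi'$ of $X$ such that $(X,p,\phi')$ belongs to $\mathcal M$. All its limits are limits of $(X,\phi)$, so $\phi'$ is limit aperiodic.

If $\phi'$ were not repetitive, some colored disk of $(X,\phi')$ would be absent from arbitrarily large disks, and therefore from some limit. The members of $\mathcal M$ omitting that colored disk would form a nonempty proper closed invariant subset, a contradiction.
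\end{proof}

\subsection{Colorings of crowns}

\begin{lem}\label{l: lower}
Let $k\ge2$. A connected graph $X$ with $k$-crowns of unbounded height has no limit aperiodic coloring by $k$ colors.
\end{lem}

\begin{proof}
Call a coloring $T_j(B)\to[k]$ \emph{rigid} if no nontrivial automorphism fixing the root preserves it. We claim that a rigid coloring is determined, up to rooted isomorphism, by the color of the root.

In $K_{k+1}$, in $K_{k,k+1}$ and in the subdivided $K_4$, the vertices other than the root form one or two sets of size $k$, each of which can be permuted arbitrarily. Each set must receive all colors. The subdivided $K_{3,3}$ has two such sets at distance two from the root. Once they are colored, the two neighbors of the root can be interchanged unless their colors differ. This proves the claim for $j=0$. In a rigid coloring of $T_{j+1}(B)$, the $k$ copies of $T_j(B)$ are rigid and pairwise non-isomorphic. By induction, their roots have the $k$ different colors, and the claim follows.

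Let $\phi\colon X\to[k]$ be aperiodic. It is rigid on every crown, because a rooted automorphism of a crown extends to $X$ by the identity. Thus each vertex of a crown above the buds has exactly one child of each color. In a crown of height $2r+1$, follow the children of color $0$ from the root down to a bud, and take the disk of radius $r$ around the middle one of these $2r+1$ vertices. As $r\to\infty$, these disks exhaust the following colored tree. It has a bi-infinite path of color $0$; each vertex of this path has $k-1$ further neighbors, with colors $1,\dots,k-1$; and, from these neighbors on, each vertex has one child of each color. This limit is invariant under a translation along the path.
\end{proof}

\subsection{A reformulation of the main theorem}

\begin{thm}\label{t: upper}
Let $k\ge2$, and let $X$ be an infinite connected graph with $\deg X\le k+1$. If the heights of the $k$-crowns of $X$ are bounded, then $D_L(X)\le k$.
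\end{thm}

\begin{proof}[Derivation of Theorem~\ref{t: main}]
For $k=\Delta$ there is no $k$-crown of positive height, since its root would have degree $k+1$. So $D_L(X)\le\Delta$. Now~\ref{i: main general} follows from Theorem~\ref{t: upper} and Lemma~\ref{l: lower} with $k=\Delta-1$.

Suppose that $X$ is repetitive and has a $(\Delta-1)$-crown. Every crown contains a vertex of degree one or a cycle of length at most four, so these occur relatively densely in $X$. But crowns of large height contain large disks that meet neither. Hence the heights are bounded, and~\ref{i: main repetitive} follows from Theorem~\ref{t: upper} and Lemma~\ref{l: repetitive}.
\end{proof}

It remains to prove Theorems~\ref{t: upper},~\ref{t: edges} and~\ref{t: coarse}.

\section{Clusters}

The point of the following result is that the number of labels does not depend on the degree.

\begin{prop}\label{p: clusters}
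Every infinite connected graph $Z$ of bounded degree has a coloring $\lambda\colon Z\to[12]$ such that $\lambda^{-1}(1)$ is relatively dense, and every automorphism of every limit of $(Z,\lambda)$ fixes each vertex of color $1$.
\end{prop}

\begin{proof}
Let $q=\deg Z$, and let $M$ be a large integer. Implied constants depend only on $q$. Choose a maximal family of connected sets with $M$ vertices, at mutual distances at least $2$, and call them \emph{clusters}. For a cluster $K$, let $K^+$ consist of $K$ and its neighbors, and let $A$ be the union of all sets $K^+$. By maximality, each component of $Z\setminus A$ has fewer than $M$ vertices. In particular, the union of the clusters is relatively dense.

Define a graph $H$ on the set of clusters. Distinct clusters $K$ and $K'$ are adjacent if some path from $K^+$ to $K'^+$, possibly of length zero, has no inner vertex in $A$. Splitting paths of $Z$ at their visits to $A$ shows that $H$ is connected. Given $K$, there are at most $(q+1)M$ choices for the first vertex of such a path, then at most $1+q+q^2M$ for its last vertex, and then at most $q+1$ for $K'$. So $\deg H=O(M^2)$.

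Let $H^2$ be the graph joining the clusters at distance one or two in $H$. Its degree is $O(M^4)$, so Theorem~\ref{t: AGHR} gives a nonrepetitive coloring of $H^2$ by $O(M^8)$ colors. There are $\binom{M+8}{9}\ge M^9/9!$ tuples $(m_2,\dots,m_{11})$ of nonnegative integers with sum $M-1$. Fix $M$ so large that these tuples can be used as the colors. Set $\lambda=0$ outside the clusters. In a cluster with tuple $(m_2,\dots,m_{11})$, give the color $1$ to one vertex, and the color $i$ to $m_i$ vertices for $2\le i\le11$. Then $\lambda^{-1}(1)$ is relatively dense.

Let $(Z',\lambda')$ be a limit. Its clusters are defined as the components of $\{\lambda'\ne0\}$. Each of them has one vertex of color $1$ and a tuple of multiplicities. The same rule as before defines a connected graph $H'$. The tuples color $H'^2$ nonrepetitively, because any finite path of $H'^2$ is witnessed inside a disk of $Z'$, which can be copied to $Z$.

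Any $g\in\Aut(Z',\lambda')$ induces an automorphism of $H'$ preserving the tuples. Suppose that it fixes no cluster. Choose $K_0$ minimizing $m=d_{H'}(K_0,gK_0)\ge1$, and a geodesic $(K_0,\dots,K_m=gK_0)$. An equality $gK_i=K_j$ with $0\le i,j<m$ would contradict the minimality of $m$. Therefore
\[
(K_0,\dots,K_{m-1},gK_0,\dots,gK_{m-1})
\]
is a path whose halves are equally colored, which is impossible. So $g$ fixes some cluster. The neighbors of any cluster have distinct tuples, being adjacent in $H'^2$. By connectedness, $g$ preserves every cluster, and hence fixes its vertex of color $1$.
\end{proof}

\section{Construction of the markers}\label{s: markers}

Let $X$ be infinite, connected and of bounded degree. Fix integers $e\ge0$ and $L\ge3e+2$. An \emph{extension} of a geodesic segment is an induced path obtained by adding at most $e$ vertices at each of its ends.

Take a maximal $100L$-separated set $N\subset X$. For each $y\in N$, choose a geodesic segment $\gamma_y\colon\{0,\dots,15L\}\to X$ starting at $y$, and let $P_y$ be any extension of $\gamma_y[0,L]$. Join distinct points $y,y'\in N$ when $d(P_y,P_{y'})\le200L$. The resulting graph $Z$ is infinite and of bounded degree. It is connected because every vertex of $X$ is at distance less than $100L$ from $N$. Let $\lambda\colon Z\to[12]$ be given by Proposition~\ref{p: clusters}, and let $Q_y$ be any extension of $\gamma_y[2L,(\lambda(y)+4)L]$.

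The set $\Sigma_y=P_y\cup Q_y\subset D(y,16L)$ is called a \emph{marker}, with \emph{label} $\lambda(y)$. Let $\Sigma$ be the union of all markers. The following properties hold:
\begin{enumerate}[(a)]
\item\label{i: distances} We have $2\le d(P_y,Q_y)\le L$, and distinct markers are at distance at least $68L$.
\item\label{i: lengths} The length of $P_y$ lies in $[L,2L)$, and that of $Q_y$ lies in $[(\lambda(y)+2)L,(\lambda(y)+3)L)$.
\item\label{i: ends} Each of the paths $P_y$ and $Q_y$ has one end at distance at most $L+e$ from the other path, and the other end at distance at least $2L-2e>L+e$.
\end{enumerate}
By~\ref{i: distances} and~\ref{i: lengths}, the paths, the markers and their labels can be read from $(X,\Sigma)$ within disks of bounded radius. So they are also defined in every limit of $(X,\Sigma)$, where $\Sigma$ is regarded as a coloring by two colors.

\begin{prop}\label{p: markers}
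There is some $R$ such that, for every limit $(Y,\Sigma')$ of $(X,\Sigma)$ and every $g\in\Aut(Y,\Sigma')$:
\begin{enumerate}[{\rm(i)}]
\item\label{i: marker rigid} $g$ permutes the markers, and fixes pointwise each marker that it preserves; and
\item\label{i: marker fixed} the union of the markers with label $1$ is $R$-relatively dense, and $g$ fixes it pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
By~\ref{i: distances} and~\ref{i: lengths}, $g$ permutes the markers, preserving their labels and the roles of their two paths. If it preserves a marker, it cannot reverse either path, by~\ref{i: ends}. This proves~\ref{i: marker rigid}.

The rule defining $Z$ gives a connected labeled graph on the markers of $Y$. Each of its disks is determined by a disk of $(Y,\Sigma')$, so it is a limit of $(Z,\lambda)$. Since $g$ acts on it by an automorphism, Proposition~\ref{p: clusters} and~\ref{i: marker rigid} show that $g$ fixes pointwise the markers with label $1$. These markers are $R$-relatively dense in $X$ for some $R$, and $Y$ inherits this property.
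\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: coarse}]
Take $e=0$ and $L=2$, and let $\phi$ be the characteristic function of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: edges}]
Let $\Delta=\deg X$, and take again $e=0$ and $L=2$. Let $\nu(v)$ be the distance from $v$ to the union of the markers with label $1$. Give the color $0$ to the edges of the markers. From each vertex $v$, at most $\Delta-1$ edges lead to vertices $w$ with $\nu(w)=\nu(v)+1$. Give distinct colors in $\{1,\dots,\Delta-1\}$ to those of them not yet colored. Give the color $1$ to all remaining edges.

Since $\nu$ is bounded, every limit admits the same description. An automorphism $g$ of a limit preserves the set of endpoints of edges of color $0$. By Proposition~\ref{p: markers}, it fixes $\nu^{-1}(0)$ pointwise, and so it preserves $\nu$. Suppose that $g$ fixes $v$, and let $w$ be a neighbor with $\nu(w)=\nu(v)+1$. If the color of $vw$ is not $0$, it determines $w$, so $g$ fixes $w$. Otherwise $v$ and $w$ lie in the same marker, which is preserved and hence fixed pointwise. By induction on $\nu$, $g$ is the identity. Thus $DI_L(X)\le\Delta$.

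Consider now an aperiodic edge coloring by $k$ colors of the canopy tree of degree $k+1$. By induction on the height, the subtrees below the children of any vertex are isomorphically colored, and so the edges to these children have $k$ different colors. As in Lemma~\ref{l: lower}, long descending paths of color $0$ produce a limit invariant under a translation. The last assertion of the theorem is part of Lemma~\ref{l: repetitive}.
\end{proof}

\section{Partial colorings}\label{s: partial}

\subsection{Constants and states}

From now on, $X$ and $k$ are as in Theorem~\ref{t: upper}. Choose $h\ge1$ so that $X$ has no $k$-crown of height at least $h$, and set
\[
n=h+6\;,\quad t=n+3\;,\quad \rho=6n\;.
\]

\begin{defn}
An oriented edge $(p,v)$ is \emph{$r$-deep} if, for every non-backtracking walk $(p,v=w_0,w_1,\dots,w_j)$ with $0\le j\le r$, the vertices of the walk are distinct and $\deg w_j=k+1$.
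\end{defn}

If $(p,v)$ is $r$-deep, then $v$ lies on no cycle of length at most $r$, and $(v,a)$ is $(r-1)$-deep for every neighbor $a\ne p$ of $v$.

\begin{defn}
A \emph{state} consists of a set $S\subset X$, a coloring $S\to[k]$, and a subset of $S$ whose vertices are called \emph{guarded}. We require that every vertex of $S$ has a neighbor in $S$, and that every guarded vertex $s$ has a neighbor $p\in S$ with $(p,s)$ $n$-deep. The state is \emph{safe} if every vertex of color $0$ with an uncolored neighbor is guarded.
\end{defn}

States will be extended by coloring and guarding more vertices, always subject to the following rule:
\begin{equation}\label{rule}
\text{once a vertex is guarded, none of its still uncolored neighbors ever receives the color $0$.}
\end{equation}

For $x\in S$, let $C(x)$ be the set of uncolored neighbors of $x$; thus $|C(x)|\le k$. Let $\Gamma(x)$ be the group of automorphisms of the uncolored graph $D(x,t)$ that fix $S\cap D(x,t)$ pointwise. We say that $C(x)$ is \emph{stiff} if $|C(x)|=k$ and $\Gamma(x)$ induces the full symmetric group on it. In this case, $x$ has degree $k+1$ and exactly one colored neighbor. These notions depend on the current set $S$, but not on its colors.

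\begin{lem}\label{l: stiff}
Suppose that $C(x)$ is stiff. Then:
\begin{enumerate}[{\rm(i)}]
\item\label{i: stiff neighbors} $C(x)$ is a clique or an independent set, and all its vertices have the same neighbors in $S$; and
\item\label{i: stiff guarded} no path of length $2$ or $3$ with uncolored inner vertices joins a guarded vertex to $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Property~\ref{i: stiff neighbors} is immediate. Suppose that $(s,\dots,a,x)$ is a path as in~\ref{i: stiff guarded}, and let $p\in S$ be such that $(p,s)$ is $n$-deep. Take $\sigma\in\Gamma(x)$ with $\sigma a\ne a$. Following the path and returning along its image, we get a non-backtracking walk $(p,s,\dots,a,x,\sigma a,\dots,s)$. It returns to $s$ in at most $6\le n$ steps, a contradiction.
\end{proof}

\subsection{Steps}

A \emph{step at $x\in S$} colors $C(x)$ in one of two ways.
\begin{description}
\item[Type I] This is available when $C(x)$ is not stiff, and it does not use the color $0$. If $|C(x)|<k$, use distinct nonzero colors. If $|C(x)|=k$, some transposition $(a\ b)$ of $C(x)$ is not induced by $\Gamma(x)$. Give the color $1$ to $a$ and $b$, and the colors $2,\dots,k-1$ to the other $k-2$ vertices.
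\item[Type II, toward $c\in C(x)$] Color $C(x)$ injectively, giving the color $0$ to $c$.
\end{description}
The following is clear in both cases.

\begin{lem}\label{l: step}
An element of $\Gamma(x)$ that preserves the colors given to $C(x)$ by a step fixes $C(x)$ pointwise.
\end{lem}

A step is \emph{ordinary} if it has type~I, or if it has type~II and $C(x)$ is stiff. An ordinary step is always available. If $x$ is not guarded, it respects~\eqref{rule} by Lemma~\ref{l: stiff}~\ref{i: stiff guarded}.

\subsection{Chains}

Let $(x_0,\dots,x_m)$ be a path with $x_0\in S$. Set $S_0=S$ and, recursively, let $C_i$ be the set of neighbors of $x_i$ outside $S_i$, and $S_{i+1}=S_i\cup C_i$. The path is called a \emph{chain} if:
\begin{itemize}
\item for $i<m$, the set $C_i$ contains $x_{i+1}$ and is stiff with respect to $S_i$; and
\item $C_m$ is not stiff with respect to $S_m$.
\end{itemize}

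\begin{lem}\label{l: chain}
Let $C(x)$ be stiff, and let $p$ be the colored neighbor of $x$. If $(p,x)$ is not $r$-deep, then there is a chain starting at $x$ with $1\le m\le r$.
\end{lem}

\begin{proof}
Take a non-backtracking walk $(p,x=x_0,\dots,x_j)$, with $j\le r$, that repeats a vertex or has $\deg x_j\le k$. As long as $C_i$ is stiff, the only neighbor of $x_i$ in $S_i$ is its predecessor. So the next vertex belongs to $C_i$, and differs from all previous ones. If $C_0,\dots,C_j$ were all stiff, the walk would have distinct vertices and $\deg x_j=k+1$. Hence we can stop at the first $C_m$ that is not stiff.
\end{proof}

To \emph{close} a vertex $x\in S$ means the following.
\begin{itemize}
\item If $C(x)$ is not stiff, perform a step of type~I at $x$.
\item If $C(x)$ is stiff and $(p,x)$ is $n$-deep, where $p$ is the colored neighbor of $x$, declare $x$ guarded.
\item Otherwise take a chain from $x$ with $m\le n$. Perform steps of type~II at $x_i$ toward $x_{i+1}$, for $i=0,\dots,m-1$, and a step of type~I at $x_m$.
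\end{itemize}
In the last case, no $x_i$ is guarded and all steps are ordinary. So closing respects~\eqref{rule}. It only colors vertices of $D(x,n+1)$. Afterwards, $x$ is guarded or has no uncolored neighbors, and the new vertices of color $0$ have no uncolored neighbors.

The next lemma is the only place where the hypothesis on crowns is used.

\begin{lem}\label{l: dead end}
Let $(x_0,\dots,x_m)$ be a chain with $1\le m\le n+2$, and suppose that $(p,x_0)$ is $n$-deep, where $p$ is the colored neighbor of $x_0$. Then $C_m\ne\emptyset$.
\end{lem}

\begin{proof}
Assume that $C_m=\emptyset$. For $i<m$, let $\Gamma_i$ be the group $\Gamma(x_i)$ defined with $S_i$. It induces the symmetric group on $C_i$, and preserves $S_{i+1}\cap D(x_i,t)$. Since $m<t$, its domain contains all neighbors of the vertices of $D(x_i,m)$.

Let $W$ be the common set of neighbors in $S_{m-1}$ of the vertices of $C_{m-1}$. All neighbors of $x_m$ lie in $W\cup C_{m-1}$. Using $\Gamma_{m-1}$, the same holds for every vertex of $C_{m-1}$.

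We have $m\ge n-2\ge4$. Indeed, if $m\le n-3$, then $\deg x_m=k+1$, so $x_m$ has a neighbor other than $x_{m-1}$ in $W\cup C_{m-1}$. Hence $x_{m-1}$ lies on a cycle of length $3$ or $4$, although the edge by which $(p,x_0,\dots,x_m)$ enters it is $4$-deep.

We claim that, for some $i\in\{m-3,m-2,m-1\}$, the vertex $x_i$ is the root of a crown contained in $D(x_i,m-i)$ and attached by the edge $x_{i-1}x_i$.

If $W=\{x_{m-1}\}$, then $\{x_{m-1}\}\cup C_{m-1}$ is a star or a complete graph, and the claim holds with $i=m-1$.

Suppose that $W\ne\{x_{m-1}\}$. For $a\in C_{m-2}$, let $F_a$ be the set of neighbors of $a$ other than $x_{m-2}$. It is the image of $F_{x_{m-1}}=C_{m-1}$ under an element of $\Gamma_{m-2}$, so it consists of $k$ vertices outside $S_{m-1}$. All sets $F_a$ coincide. Indeed, if $W$ contains a second vertex of $C_{m-2}$, then two of them coincide, and $\Gamma_{m-2}$ is doubly transitive on $C_{m-2}$. Otherwise $W$ contains some $s\in S_{m-2}$. This vertex is fixed by $\Gamma_{m-2}$, so it is adjacent to all vertices of every $F_a$; but it has at most $k$ neighbors outside $S_{m-2}$. Thus $C_{m-2}\subset W$, and each vertex of $C_{m-1}$ has at most one neighbor outside $C_{m-2}$. Two cases remain.

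If $W=C_{m-2}$, consider $\{x_{m-2}\}\cup C_{m-2}\cup C_{m-1}$. It is $K_{k,k+1}$ when $C_{m-1}$ is independent. When $C_{m-1}$ is a clique, we must have $k=2$, and it is the subdivided $K_4$. The claim holds with $i=m-2$.

Otherwise $W=C_{m-2}\cup\{s\}$ with $s\in S_{m-2}$. Then $C_{m-1}$ is independent, and it is the set of neighbors of $s$ outside $S_{m-2}$. Also $s\ne x_{m-2}$, since all neighbors of $x_{m-2}$ lie in $S_{m-1}$. Any element of $\Gamma_{m-3}$ fixing $s$ preserves $C_{m-1}$, hence $W\setminus\{s\}=C_{m-2}$. Therefore it fixes $x_{m-2}$, the only neighbor of $C_{m-2}$ outside $C_{m-1}$. But $\Gamma_{m-3}$ fixes the vertices of $S_{m-3}$ in its domain, and permutes $C_{m-3}\ni x_{m-2}$ arbitrarily. This forces $k=2$ and $C_{m-3}=\{x_{m-2},s\}$. So $\{x_{m-3}\}\cup C_{m-3}\cup C_{m-2}\cup C_{m-1}$ is the subdivided $K_{3,3}$, and the claim holds with $i=m-3$.

Finally, suppose that $x_{i+1}$ is the root of a crown $T_j(B)\subset D(x_{i+1},m-i-1)$ attached to $x_i$. The group $\Gamma_i$ carries it to crowns rooted at all vertices of $C_i$, which are distinct components of $X\setminus\{x_i\}$. As $x_i$ has only one more neighbor, it is the root of a crown $T_{j+1}(B)\subset D(x_i,m-i)$ attached to its predecessor. By reverse induction, $x_0$ is the root of a crown of height at least $m-3\ge n-5>h$, a contradiction.
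\end{proof}

\subsection{Moves}

\begin{prop}\label{p: move}
Consider a safe state with colored set $S$, and let $v\in S$. The state has a safe extension respecting~\eqref{rule}, called a \emph{move at $v$}, with the following properties:
\begin{enumerate}[{\rm(i)}]
\item\label{i: move local} All neighbors of $v$ become colored. The newly colored or guarded vertices lie in $D(v,4n)$, and the construction only involves the state on $D(v,\rho)$.
\item\label{i: move rigid} Let $\phi\colon X\to[k]$ extend the new state respecting~\eqref{rule}. Then every automorphism of $(D(v,\rho),\phi)$ that fixes $S\cap D(v,\rho)$ pointwise fixes all vertices colored by the move.
\end{enumerate}
\end{prop}

\begin{proof}
If $C(v)$ is stiff, let $p$ be the colored neighbor of $v$. Throughout, $g$ denotes an automorphism as in~\ref{i: move rigid}. If $g$ fixes some $x\in D(v,4n)$, it restricts to an automorphism of $D(x,t)$, because $4n+t\le\rho$. So Lemma~\ref{l: step} can be applied successively to the steps of a move.

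\medskip
\emph{Case 1: $C(v)$ is not stiff, or $(p,v)$ is not $n$-deep.} Close $v$. Property~\ref{i: move rigid} follows from Lemma~\ref{l: step}.

\medskip
In the other cases, $C(v)$ is stiff and $(p,v)$ is $n$-deep. We will choose distinct $a,b\in C(v)$, give them the color $1$, and give the colors $2,\dots,k-1$ to the rest of $C(v)$. All further vertices will be colored by steps. Thus, for~\ref{i: move rigid}, it suffices to show that $g$ does not interchange $a$ and $b$.

\medskip
\emph{Case 2: $(p,v)$ is $(n+2)$-deep.} Choose $a$ and $b$ arbitrarily, and color $C(v)$ as indicated. The vertex $v$ lies on no cycle of length $3$ or $4$. So, by Lemma~\ref{l: stiff}~\ref{i: stiff neighbors}, the neighbors of $a$ and of $b$ other than $v$ form two disjoint sets of $k$ uncolored vertices. Perform a step of type~II at $b$, toward any $c\in C(b)$. This respects~\eqref{rule}: the vertex $c$ is not adjacent to $v$, and it is not adjacent to any other guarded vertex by Lemma~\ref{l: stiff}~\ref{i: stiff guarded}, applied to $v$ in the initial state.

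Since $(v,a)$ and $(b,c)$ are $n$-deep, we can declare $a$ and $c$ guarded. The new state is safe. In $\phi$, the vertex $b$ has a neighbor of color $0$ other than $v$, whereas $a$ has none by~\eqref{rule}. So $g$ does not interchange them.

\medskip
\emph{Case 3: $(p,v)$ is $n$-deep but not $(n+2)$-deep.} Let $d_U$ be the path distance of the graph $U=X\setminus S$, with infinite values allowed. We first find distinct $a,b\in C(v)$ and a path $(a=y_1,\dots,y_\ell,z)$ in $U$, with $\ell\le2n+3$, such that:
\begin{enumerate}[(A)]
\item\label{i: A} if $C(v)$ is colored and then steps are performed at $y_1,\dots,y_{\ell-1}$, the set $C(y_\ell)$ contains $z$ and is not stiff;
\item\label{i: B} $z$ is not adjacent to a guarded vertex; and
\item\label{i: C} $d_U(z,a)\ne d_U(z,b)$, and the smaller of these numbers, $\delta$, is at most $n+2$.
\end{enumerate}

Suppose first that distinct vertices of $C(v)$ are at $d_U$-distance greater than $2n+4$. By Lemmas~\ref{l: chain} and~\ref{l: dead end}, there is a chain $(v=x_0,\dots,x_m)$ with $1\le m\le n+2$ and $C_m\ne\emptyset$. Take $\ell=m$, $y_i=x_i$, any $z\in C_m$, and any $b\in C(v)\setminus\{x_1\}$. Then~\ref{i: A} holds. Property~\ref{i: B} follows from Lemma~\ref{l: stiff}~\ref{i: stiff guarded} applied to $x_{m-1}$ and $S_{m-1}$, noting that $z$ is not adjacent to $x_{m-1}$. Property~\ref{i: C} holds because $d_U(z,a)\le n+2<d_U(z,b)$.

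Otherwise take a shortest path in $U$ joining two distinct vertices of $C(v)$. Its length is at most $2n+4$, and at least $n-1$ because $(p,v)$ is $n$-deep. Write it as $(a=y_1,\dots,y_\ell,z,b)$. It is induced, and its inner vertices are not in $C(v)$. So $z\in C(y_\ell)$ at the time specified in~\ref{i: A}. If this set were stiff, then all its vertices would be adjacent to the colored vertex $b$. This would put $b$ on a cycle of length $4$, although $(v,b)$ is $(n-1)$-deep. Thus~\ref{i: A} holds. Property~\ref{i: B} follows as for $c$ in Case~2, and $d_U(z,b)=1<d_U(z,a)$ gives~\ref{i: C}.

Now carry out the following operations:
\begin{enumerate}[(1)]
\item Color $C(v)$ as indicated, and perform ordinary steps at $y_1,\dots,y_{\ell-1}$.
\item\label{i: choice} At $y_\ell$, perform either a step of type~I, or a step of type~II toward $z$.
\item\label{i: fill} Perform ordinary steps at all $u\in U$ with $d_U(u,\{a,b\})<\delta$, in increasing order of this distance.
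\item Close, one after another, the vertices that have received the color $0$ in the previous operations.
\end{enumerate}
Both options in~\ref{i: choice} are available by~\ref{i: A}, and respect~\eqref{rule} by~\ref{i: B}. The ordinary steps take place at unguarded vertices. So~\eqref{rule} is respected, and the last operation makes the state safe. All newly colored vertices are within distance $(2n+4)+(n+1)\le4n$ of $v$, and~\ref{i: move local} follows.

It remains to make the choice in~\ref{i: choice}. Both options color the same set of vertices, so the steps in~\ref{i: fill} can be taken to be the same for both. After~\ref{i: fill}, the sets
\[
\{\,u\in U\mid d_U(u,a)=\delta\,\}\;,\quad\{\,u\in U\mid d_U(u,b)=\delta\,\}
\]
are completely colored, and exactly one of them contains $z$, by~\ref{i: C}. The two options give the same vertices of color $0$, except for $z$. Hence we can choose an option for which these two sets have different numbers of vertices of color $0$. Since $g$ preserves $U\cap D(v,\rho)$, it cannot interchange $a$ and $b$.
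\end{proof}

\section{Colorings}

\subsection{Coloring the markers}

We apply Section~\ref{s: markers} with $e=n$, and with an integer $L\ge10n$ larger than the cardinality of every disk of radius $4n$. The extensions $P_y$ and $Q_y$ are chosen as follows.

For each $y\in N$, give the color $0$ to $\gamma_y[0,L]$. Close its inner vertices, and then its two ends. An inner vertex has two colored neighbors, so closing it does not use the color $0$. Closing an end prolongs the path by at most $n$ vertices of color $0$. When one of these vertices is colored, its only neighbor of color $0$ is its predecessor, since the other nearby vertices of that color have no uncolored neighbors. So we obtain an induced path $P_y$, which is an extension of $\gamma_y[0,L]$.

Once all paths $P_y$ are constructed, fix the labels $\lambda(y)$, and construct $Q_y$ from $\gamma_y[2L,(\lambda(y)+4)L]$ in the same way. These operations color vertices within distance $n+1$ of segments that are at least $L$ apart, so they do not interfere. The result is a safe state.

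Let $\Theta_y\subset D(y,16L)$ be the set of vertices colored in the construction of $P_y$ and $Q_y$. For any extension of this state to a coloring $\phi$ of $X$, Lemma~\ref{l: step} gives:
\begin{equation}\label{territory}
\text{every automorphism of $(D(y,17L),\phi)$ fixing $\Sigma_y$ pointwise fixes $\Theta_y$ pointwise.}
\end{equation}

\subsection{The coloring $\phi$}

Let $\nu(v)$ be the distance from $v$ to the union of the markers with label $1$, which is a bounded function. Since the degree is bounded, there is a map $\kappa\colon X\to\Z$ with finite image whose fibers are $(2\rho+1)$-separated. The finitely many pairs $(\nu(v),\kappa(v))$, in lexicographic order, are called \emph{rounds}.

In each round, perform a move at every vertex $v$ with that pair. These moves involve disjoint disks, so they can be made simultaneously, and the state remains safe. The vertex $v$ is already colored when its round begins: either it lies in a marker, or it has a neighbor with a smaller value of $\nu$, where a move has been made. After the last round we have a coloring $\phi\colon X\to[k]$.

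\begin{lem}\label{l: recognition}
The set $\Sigma$ is the union of the components of $\phi^{-1}(0)$ with more than $L$ vertices.
\end{lem}

\begin{proof}
By safety and~\eqref{rule}, a vertex receiving the color $0$ in a move is not adjacent to any vertex that had this color before the move. Nor is it adjacent to a vertex colored by another move of the same round. So each component of $\phi^{-1}(0)$ is one of the paths $P_y$ or $Q_y$, or it is contained in a disk of radius $4n$.
\end{proof}

\subsection{Limit aperiodicity}

\begin{proof}[Proof of Theorem~\ref{t: upper}]
Decorate $X$ with the sets $N$, $\Sigma$ and $\bigcup_y\Theta_y$, the maps $\nu$ and $\kappa$, and the round in which each remaining vertex was colored. Let $(Y,\psi)$ be a limit of $(X,\phi)$, and give it limit decorations as in Section~\ref{ss: limits}, keeping the same notation. The vertices of $Y$ \emph{colored by the move at $v$} are those of $D(v,4n)$ marked as colored in the round of $v$. Lemma~\ref{l: recognition}, property~\eqref{territory} and Proposition~\ref{p: move}~\ref{i: move rigid} are verified on decorated disks of bounded radius, so they hold in $Y$. The same applies to the description of $\nu$, to the fact that each vertex lies in some $\Theta_y$ or is colored by some move, and to the fact that all neighbors of $v$ are colored by the end of the round of $v$.

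Let $g\in\Aut(Y,\psi)$. By Lemma~\ref{l: recognition}, $g$ preserves $\Sigma$. By Proposition~\ref{p: markers}, it permutes the markers and fixes $\nu^{-1}(0)$ pointwise.

Observe that, if $g$ fixes a vertex $v$, then it fixes pointwise every set $\Theta_y$ that meets $D(v,\rho)$. Indeed, both $\Sigma_y$ and $g\Sigma_y$ meet $D(v,\rho+n+1)$, while distinct markers are at least $68L$ apart. So $g\Sigma_y=\Sigma_y$, and Proposition~\ref{p: markers}~\ref{i: marker rigid} and~\eqref{territory} apply.

We prove by induction on the round of $v$ that $g$ fixes $v$, its neighbors, and all vertices colored by the move at $v$. The vertex $v$ is fixed, because either $\nu(v)=0$, or $v$ has a neighbor belonging to an earlier round. Every vertex of $D(v,\rho)$ colored before the round of $v$ lies in some $\Theta_y$, or was colored by an earlier move. So it is fixed, by the observation or by the induction hypothesis. Then Proposition~\ref{p: move}~\ref{i: move rigid} shows that the vertices colored by the move at $v$ are fixed. Each neighbor of $v$ is of one of these kinds, which completes the induction.

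Thus $g$ is the identity, and $\phi$ is a limit aperiodic coloring by $k$ colors.
\end{proof}

\end{document}
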